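# Book Embeddings of Projective-Planar and Toroidal Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study book embeddings of graphs on surfaces. Yannakakis showed that four pages suffice for planar graphs, while the best known bounds were six pages for the projective plane and seven for the torus. We prove that every projective-planar graph has a book embedding with four pages, which is best possible. The same technique gives five pages for all toroidal graphs, and the optimal four pages for locally planar graphs on any orientable surface.

## 1 Introduction

A *book embedding* orders the vertices of a graph along a line and distributes the edges over half-planes, called *pages*, so that no two edges on a page cross. The minimum number of pages, the *page number*, was first studied systematically by Bernhart and Kainen [2]. For planar graphs, Buss and Shor [3] achieved nine pages, Heath [5] seven, and Yannakakis [12] four. Four pages are sometimes needed [1,13]. Graphs of genus $g$ have page number $O(g)$ by work of Heath and Istrail [6], which Malitz [7] improved to $O(\sqrt g)$.

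To our knowledge, the exact maximum has not been determined for any surface other than the sphere. For the projective plane, Ozeki, Nakamoto and Nozawa [10] lowered an earlier bound of nine pages to six, and to five for 4-connected graphs. We settle this case.

**Theorem 1.** *Every projective-planar graph has a book embedding with four pages.*

Endo [4] proved that seven pages suffice for toroidal graphs. Nakamoto and Nozawa [9] proved the same bound for locally planar graphs on orientable surfaces. We improve both results. The *edge-width* of an embedded graph is the length of a shortest non-contractible cycle.

**Theorem 2.** *Every toroidal graph has a book embedding with five pages.*

**Theorem 3.** *For every $g\ge1$ there is a $w$ such that every graph embedded with edge-width at least $w$ on the orientable surface of genus $g$ has a book embedding with four pages.*

Theorems 1 and 3 are tight, since any embedded graph can accommodate a planar graph of page number four inside a face. We do not know whether Theorem 2 is tight.

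The usual approach, due to Heath and Istrail [6], lays out a planar part of the graph and spends new pages on the remaining edges, grouped by homotopy class. (The proof in [10] uses Tutte paths instead.) We also start from a planar part, but cannot afford new pages. We therefore lay out this part so that prescribed pages remain accessible along prescribed stretches of its boundary.

Our recursion for the planar part is a variant of that of Yannakakis [12], which builds on Heath [5]. From there we take the ideas of peeling off blocks, placing each next to a boundary vertex, and alternating between two pages. What we add is a way to change the accessible page along the boundary, and cuts of the surface for which such changes suffice.

## 2 Background

See [8] for graphs on surfaces. All graphs are simple, except for some auxiliary graphs.

We refer to pages as *colors*. Edges $ab$ and $cd$ *cross* in a vertex order if $a<c<b<d$. A *layout* is a vertex order together with an edge coloring in which no two edges of the same color cross. Reversing or cyclically shifting the order preserves crossings, so we may view the order as circular. An edge *covers* the vertices strictly between its ends. A vertex is *$c$-free* if no edge of color $c$ covers it. We use the following fact throughout.

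**Observation 1.** *Suppose that $e$ has both ends in an interval of the order and $f$ has at most one end there. Then $e$ crosses $f$ if and only if $e$ covers an end of $f$.*

A *disc* is a plane graph that is bounded by a cycle and whose inner faces are triangles. We also allow a single edge as a *degenerate* disc. A *chord* is an inner edge with both ends on the boundary.

**Observation 2.** *In a chordless disc with more than one inner face, every inner face has an inner vertex, and the inner vertices induce a connected graph.*

*Proof.* Every inner face has an inner edge, and every inner edge has an inner end. Hence adjacent faces share an inner vertex, and the claim follows since the inner dual is connected. ∎

It suffices to prove our theorems for triangulations. Given an embedded graph, add long paths until all faces are open discs. Then fill each face with many concentric triangulated rings and a central vertex. This preserves any given lower bound on the edge-width. Indeed, a short cycle that is not inside a single face avoids the centers, and so projects to a homotopic closed walk of no greater length.

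## 3 Creating Book Embeddings

We begin with an outline. We first decompose a disc into smaller discs (Section 3.1). This gives layouts in which one color is accessible on an initial part of the boundary and another on the rest (Section 3.2). We then cut the projective plane along a carefully chosen shortest cycle, leaving one large disc and a ring of small pockets (Section 3.3). The two sides of the cycle are attached to the large disc with the two accessible colors (Section 3.4).

### 3.1 Peeling a Disc

**Lemma 1.** *Let $D$ be a disc with boundary $(\ell,v_1,\dots,v_k)$, $k\ge2$, and let $v_p$ be the last neighbor of $v_1$ among $v_2,\dots,v_k$. There are a path $w_0=\ell,w_1,\dots,w_h$ ($h\ge0$) avoiding $v_1,\dots,v_k$, and indices $k=j_0\ge j_1\ge\dots\ge j_{h+1}=p$, such that the edges of $D$ are partitioned into the following possibly degenerate discs, each with fewer faces than $D$:*

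- *the* side *$S$, with boundary $(v_1,\dots,v_p)$;*
- *the* core *$K$, with boundary $(v_1,w_0,\dots,w_h)$;*
- *the* pockets *$P_i$, $0\le i\le h$, with boundary $(w_i,v_{j_{i+1}},\dots,v_{j_i})$.*

We call $w_i$ the *leader* of $P_i$ and the rest of its boundary its *base*. The edges of $P_i$ at $w_i$ are *spokes*.

*Proof.* Let $v_1v_pa$ be the inner face at $v_1v_p$ that is not in $S$. By the choice of $p$, the neighbors of $v_1$ from $\ell$ to $a$ form a path avoiding $v_1,\dots,v_k$. Among all such paths from $\ell$ to $a$, choose $W=w_0,\dots,w_h$ so that the disc $K$ it bounds with $v_1$ is maximal.

For $1\le i\le h$, let $w_{i-1}w_iz$ be the face outside $K$ at $w_{i-1}w_i$. If $z$ were on $W$, we could enlarge $K$ by a shortcut. If $z$ were neither on $W$ nor among $v_p,\dots,v_k$, we could enlarge $K$ by inserting $z$ into $W$. So $z=v_{j_i}$ for some $j_i\ge p$. These indices are non-increasing by planarity, and the regions between these faces are the pockets. No piece contains the face $v_1v_pa$. ∎

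### 3.2 Layouts with a Marker

Let $v_1,\dots,v_k$ be a path on the boundary of a disc. A *marker* is an extra isolated vertex $*$ assigned to one edge $v_mv_{m+1}$ of the path and to one end of that edge, its *anchor*. A layout with colors $1,2,3,4$ is *good* if the following hold.

1. It starts at $v_1$, ends at $v_k$, and has $v_1<\dots<v_m<*<v_{m+1}<\dots<v_k$, with $*$ next to its anchor.
2. The vertices $v_1,\dots,v_m,*$ are 4-free, and $*,v_{m+1},\dots,v_k$ are 3-free.

The anchor is then both 3-free and 4-free. The end $v_1$ [$v_k$] is *clean* if it is not the anchor and all its edges have color 3 [4]. These notions are symmetric under reversing the order and exchanging colors 3 and 4.

**Lemma 2.** *Let $D$ be a disc with a marker on the boundary path $v_1,\dots,v_k$, $k\ge2$.*

*(a) If the boundary of $D$ is $(v_1,\dots,v_k)$, then $D-v_1v_k$ has a good layout with a clean end.*

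*(b) If the boundary of $D$ is $(\ell,v_1,\dots,v_k)$, then $D-\ell$ has a good layout in which all neighbors of $\ell$ are 1-free.*

We also apply the lemma to unmarked discs, using a temporary *dummy marker*. A dummy marker anchored at $v_k$ makes all $v_i$ 4-free and, in (a), makes $v_1$ clean. Anchoring it at $v_1$ has the symmetric effect.

Before proving Lemma 2, we derive a consequence of part (a) that the induction needs.

**Lemma 3.** *Let $K$ be a disc with boundary $(\ell,w_1,\dots,w_h,u)$, and let $\alpha,\beta$ be two of four given colors. We can arrange the vertices of $K-\{\ell,u\}$ in an interval, with $w_1,\dots,w_h$ in this order, and color $K-\ell u$ so that:*

- *all edges at $\ell$ have color $\alpha$;*
- *no edge at $u$ has color $\alpha$ or $\beta$;*
- *all $w_i$ are $\beta$-free.*

*This is a layout wherever $\ell$ and $u$ are placed outside the interval, and also when the interval is reversed.*

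*Proof.* Apply Lemma 2(a) to $K$ with a dummy marker anchored at $u$. The edges at $\ell$ have color 3, and the $w_i$ are 4-free. The edges at $u$ cover the marker, so they have color 1 or 2. Rename 3 and 4 as $\alpha$ and $\beta$. Since $\ell$ and $u$ use different colors, the last claim follows from Observation 1. ∎

We call the interval a *cluster* and $u$ its *owner*.

Lemma 3 also handles a disc with triangular boundary $(\ell,z,u)$. If the disc has inner vertices, apply the lemma after deleting $z$, and give color $\beta$ to the edges from $z$ to the cluster. The cluster then consists of the inner vertices, and $\ell,z,u$ may lie anywhere outside it. We call this a *triangle cluster*, and allow it to be empty.

*Proof of Lemma 2.* We prove both parts by induction on the number of faces. For a degenerate disc in (a), use the order $v_1,*,v_2$. A piece that does not contain the marker is laid out with a dummy marker. This is anchored at the last vertex of the piece if the piece precedes the marker, and at its first vertex otherwise.

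**(b)** We first lay out the side $S$ of Lemma 1.

- Suppose that $v_1v_k$ is not an edge. By planarity, the side at $v_1$ and the corresponding side at $v_k$ share no edge. By symmetry we may assume that the marker is not on $S$. Lay out $S-v_1v_p$ by (a), so that $v_1$ is clean. Give $v_1v_p$ color 3.
- Suppose that $v_1v_k$ is an edge, so $p=k$. Lay out $S-v_1v_k$ by (a). By symmetry we may assume that $v_1$ is clean. Give $v_1v_k$ color 2.

Turn the core into a cluster with owner $v_1$, $\alpha=1$ and $\beta=2$. Lay out $P_0-\ell$ by (b). For $i\ge1$, lay out $P_i-w_i$ by (b) with colors 1 and 2 exchanged, and give its spokes color 2. (A degenerate pocket contributes just one vertex and one spoke.) Use the order

$$v_1,\quad K-\{\ell,v_1\},\quad S-v_1,\quad P_h-w_h,\quad\dots,\quad P_0-\ell,$$

where consecutive intervals from $S-v_1$ on share an end vertex.

Every edge lies within one of these intervals, is incident with $v_1$, or is a spoke. An edge within an interval crosses no edge of its color. This follows from Observation 1, from the layouts of $K$ and $S$, and from the fact that both ends of each spoke are 2-free in their intervals. The spokes are nested. The edges at $v_1$ have color 3 or 4, with the possible exception of $v_1v_k$. If that edge exists, then all spokes end at $v_k$. So we have a layout.

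Every edge of color 1 lies within one interval, so the neighbors of $\ell$ remain 1-free. Colors 3 and 4 do not occur on spokes, and the edges from $v_1$ to the cluster cover no $v_i$. If $v_1v_p$ has color 3, it covers only vertices before the marker. Finally, the cluster does not separate the marker from its anchor, since $v_1$ is clean in $S$. So the layout is good.

**(a)** Let $v_1v_k\ell$ be the inner face at $v_1v_k$.

Suppose first that $\ell=v_p$ is on the boundary. By symmetry the marker is on $v_p,\dots,v_k$. Concatenate the layouts given by (a) for the discs bounded by $(v_1,\dots,v_p)$ and $(v_p,\dots,v_k)$. Give $v_1v_p$ color 3 and $v_pv_k$ color 1. The result is good, and $v_1$ is clean.

Otherwise $D-v_1v_k$ is a disc with boundary $(\ell,v_1,\dots,v_k)$. We repeat the first case of (b), but now keep $\ell=w_0$ in the core. Lay out $K-v_1w_h$ by (a), with a dummy marker at $w_h$ and with colors 2 and 4 exchanged. Give $v_1w_h$ color 3. Then $v_1$ comes first, all its edges have color 3, and $w_0,\dots,w_h$ are in order and 2-free. Treat $P_0$ like the other pockets. The same verification shows that the layout is good, and $v_1$ is clean. ∎

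### 3.3 Cutting the Projective Plane

Let $G$ triangulate the projective plane, and let $C=(c_0,\dots,c_{k-1})$ be a shortest non-contractible cycle, so $k\ge3$. Cutting along $C$ gives a disc $D$ with boundary $(u_0,\dots,u_{2k-1})$, where $u_i$ and $u_{i+k}$ are the copies of $c_i$.

**Lemma 4.** *We can choose $C$ such that:*

1. *$D$ has no chord;*
2. *two boundary vertices with a common inner neighbor have distance at most 2 along the boundary;*
3. *$u_1$ and $u_{2k-1}$ have no common inner neighbor.*

*Proof.* Suppose that a path of length $\lambda$ through the interior joins $u_i$ to $u_{i+d}$, where $1\le d\le k$. Continuing along the boundary to $u_{i+k}$ gives a non-contractible closed walk of length $\lambda+k-d$ in $G$. Hence $d\le\lambda$, which proves (1) and (2) for every shortest $C$.

If (3) fails, choose a common inner neighbor $z$ for which the disc $Q$ bounded by $(u_0,u_1,z,u_{2k-1})$ is maximal. All other common inner neighbors lie in $Q$. Replace $c_0$ by $z$ in $C$. The new disc arises from $D$ by cutting off $Q$ and gluing it back along $u_{k-1},u_k,u_{k+1}$.

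As $k\ge3$, this path contains neither $u_1$ nor $u_{2k-1}$, so these two vertices gain no neighbors. The only old boundary vertex that becomes inner is $u_k$, and it is not adjacent to $u_1$ by (1). So (3) now holds. ∎

The inner face at $u_0u_{2k-1}$ has an inner vertex $w_0$. Apply Lemma 1 to $D-u_0u_{2k-1}$, with $\ell=w_0$ and $v_1=u_0$. The side is the edge $u_0u_1$. We obtain a core $Z$ with boundary $(u_0,w_0,\dots,w_h)$, and pockets $P_h,\dots,P_0$ whose bases run from $u_1$ to $u_{2k-1}$.

By (2), each base has either at most two edges or all $2k-2$ edges, and (3) excludes the latter. So **every base has at most two edges**.

Write $e_j=u_ju_{j+1}$. The edges in the bases are $e_1,\dots,e_{2k-2}$. We will place the vertices of $C$ on a circle in their cyclic order. The *gap* $g_i$ is the arc from $c_i$ to $c_{i+1}$, and $e_j$ *belongs to* $g_{j\bmod k}$. Only $e_k$ belongs to $g_0$, and only $e_{k-1}$ belongs to $g_{k-1}$. Two base edges belong to each other gap.

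**Lemma 5.** *In every base with two edges we can declare one edge* heavy*, so that $e_k$ is not heavy and no two heavy edges belong to the same gap.*

*Proof.* Form a multigraph on the gaps in which each such base joins the gaps of its two edges. Its maximum degree is at most 2, and $g_0$ has degree at most 1. Direct each path and cycle consistently, with $g_0$ as a source. In each base, choose the edge that belongs to the head. ∎

All other base edges are called *light*.

### 3.4 Putting It All Together

*Proof of Theorem 1.* We create one cluster $N_j$ for each base edge $e_j$.

A pocket with a single base edge gives a triangle cluster, where the leader plays the role of $\ell$.

Now consider a pocket with leader $w$ and base $x,y,z$, where $xy$ is heavy. Apply Lemma 1 to it with $v_1=x$. We get a core with boundary $(x,t_0,\dots,t_n)$, where $t_0=w$. We also get a disc with boundary $(t_s,y,z)$ for some $s$, the edges $t_iz$ for $i<s$, and the edges $t_iy$ for $i>s$. The core gives the *heavy cluster* of $xy$, with $\ell=w$ and owner $x$. The disc $(t_s,y,z)$ gives the triangle cluster of $yz$, with $\ell=t_s$. The edges from the heavy cluster to $y$, to $z$ and to this triangle cluster are called *links*.

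**The order.** Put each cluster into the gap of its edge, next to its owner. Within a heavy cluster, let $t_1,\dots,t_n$ run in the direction from $x$ to $y$.

Either end of a light edge can serve as the owner of its cluster. By Lemma 5 we can choose the owners so that two clusters in the same gap have different owners. Let $c_1$ own $N_k$.

Let $P_m$ be the pocket containing $e_k$. Lay out $Z-u_0w_h$ by Lemma 2(a), with a marker anchored at $w_m$ and with colors 1 and 4 exchanged. Give $u_0w_h$ color 2. Then $w_0,\dots,w_m$ are 1-free and $w_m,\dots,w_h$ are 3-free. Insert this layout into $g_0$, starting at $u_0=c_0$. The circle thus reads $c_0,\ Z-u_0,\ N_k,\ c_1,\dots$.

**The colors.** Assign the pair $\{3,4\}$ to $N_j$ if $j<k$, and the pair $\{1,2\}$ if $j>k$.

- A spoke of $P_0,\dots,P_h$ gets color 3 if it ends at some $u_j$ with $j\le k$ or in some $N_j$ with $j<k$. Otherwise it gets color 1.
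- For a heavy cluster, $\alpha$ is the odd color of its pair and $\beta$ is the even one. Its links get color $\beta$.
- For a triangle cluster $N_j$, the edges from $\ell$ are spokes or links, so $\alpha$ is already determined. If $j\ne k$, then $\alpha$ lies in the pair of $N_j$, because $e_k$ is not heavy. In this case let $\beta$ be the other color of the pair. For $N_k$, choose $\beta\in\{2,4\}\setminus\{\alpha\}$.
- The edge $c_{k-1}c_0$ gets color 1. Every other edge of $C$ gets the color $\beta$ of a triangle cluster in its gap. Such a cluster exists by Lemma 5.

Call the edges of $C$, and the edges from a triangle cluster to the end of its gap other than its owner, *gap edges*. Every edge of $G$ lies in $Z$, lies within a cluster and its owner, or is a spoke, a link or a gap edge. We check these types in turn, each against all types not yet checked.

*Edges in $Z$, or within a cluster and its owner.* Each of these vertex sets is an interval. The spokes of color 1 start at $w_0,\dots,w_m$, and those of color 3 at $w_m,\dots,w_h$. Links start at $\beta$-free vertices of heavy clusters. By Observation 1 and Lemma 3, no edge within one of these intervals crosses an edge of its color.

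*Gap edges.* A gap edge can cross only edges that have an end in the interior of its gap.

Consider a gap other than $g_0$. Every spoke, link or gap edge with an end in a cluster of this gap has a color from the pair of that cluster. Two clusters in the gap have disjoint pairs. For a triangle cluster, the incident spokes and links have color $\alpha$. Its gap edges have color $\beta$ and share an end with each other and with the edge of $C$. The only cluster in $g_{k-1}$ has the pair $\{3,4\}$, while $c_{k-1}c_0$ has color 1. So there is no conflict in these gaps.

In $g_0$, all gap edges end at $c_0$ and have the even color $\beta$ of $N_k$. The spokes have odd colors, and any links into $N_k$ have color $\alpha\ne\beta$.

*Links.* Links have even colors and spokes have odd colors. The links of one pocket are nested, and they lie within the two gaps of its base. Links of color 4 come from bases contained in $e_1,\dots,e_k$. Links of color 2 come from bases contained in $e_k,\dots,e_{2k-2}$. In either list the edges belong to distinct gaps, so links of equal color from different pockets do not cross.

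*Spokes.* Going around the circle from $w_h$, the ends of the spokes of color 3 appear in the order $u_1,N_1,u_2,\dots,N_{k-1},u_k$. Those of color 1 appear in the order $N_k,u_{k+1},N_{k+1},\dots,u_{2k-1}$. Along either list the index of the leader does not increase. So the spokes of each color are nested. ∎

## 4 Other Surfaces

For orientable surfaces we need layouts of a disc in which the accessible colors change more than once.

### 4.1 Layouts with Many Markers

Let $q\in\{4,5\}$. Let $D$ be a disc with $t\ge3$ markers that lie on distinct boundary edges and have distinct anchors. The markers cut the boundary into $t$ arcs. Assign to each arc a set of $q-3$ colors from $\{2,\dots,q\}$, so that the sets of any two consecutive arcs have a union of size $q-2$.

A boundary vertex *reserves* the colors of its arc. A marker and its anchor reserve the colors of both arcs at the marker. We need the following condition, which always holds for $t=3$.

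> (∗) Every path of length at most 2 that joins two boundary vertices through the interior of $D$ has at most one marked edge on one of its two sides.

**Lemma 6.** *If (∗) holds, then $D$ has a layout with $q$ colors such that:*

- *the boundary vertices and markers appear in their cyclic order;*
- *each marker is next to its anchor;*
- *no edge of color $c$ separates two other vertices that reserve $c$.*

*Proof.* The chords cut $D$ into chordless discs, which are adjacent along a tree. Direct each tree edge toward the side with at least two markers, and let $F$ be a sink. Behind each boundary edge $f$ of $F$ lies a possibly degenerate disc $S_f$ with at most one marker. Call $f$ *marked* if $S_f$ has a marker.

We will apply Lemma 2 to pieces with at most one marker, renaming the colors as follows. Let $X$ and $X'$ be the sets of the arcs before and after the marker. Keep color 1. Rename 4 as the color in $X\setminus X'$, rename 3 as the color in $X'\setminus X$, and rename 2 as the color in $\{2,\dots,q\}\setminus(X\cup X')$. For an unmarked piece, use a dummy marker at either end, with the set of a neighboring arc on the far side of the dummy. Then no edge of the piece covers a vertex that reserves its color.

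In this way, lay out each $S_f-f$ by Lemma 2(a). One end of $f$ is clean, and we may choose which one if $f$ is unmarked. If $F$ is a single face, concatenate the three layouts and give its edges color 1. So assume that $F$ has inner vertices.

*Choosing a root.* A *trap* is a chordless disc in $F$ bounded by a path $xzy$, where $z$ is inner in $F$, and by a boundary path of $F$ from $x$ to $y$ (its base) with at least two marked edges. We want a boundary vertex of $F$ that lies on the base of every trap and is a clean end of some $S_f$. If there is no trap, any clean end will do.

Otherwise, let $P$ be a trap with the fewest inner vertices, and let $x,z,y$ be as above. By (∗), every trap has at least $t-1$ marked edges. Hence any trap $P'$ shares a marked edge with $P$, and by Observation 2 it also shares an inner vertex with $P$.

Suppose that $x$ is not on the base of $P'$. Then no neighbor of $x$ is inner in $P'$, and in particular $z$ is not. The inner vertices of $P'$ induce a connected graph that avoids the boundary of $P$, so they all lie inside $P$. But $x$ has a neighbor inside $P$, so $P'$ has fewer inner vertices than $P$, a contradiction. Thus $x$, and likewise $y$, lies on the base of every trap.

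The other boundary path of $F$ between $x$ and $y$ has at most one marked edge. If this path is a single edge $f$, then $x$ or $y$ is clean in $S_f$. Otherwise its first or last edge is unmarked, and we can make $x$ or $y$ clean there. So the desired vertex exists.

*The layout.* Write the boundary of $F$ as $(u_1,\dots,u_r)$, where $u_1$ is this vertex and is clean in $S_{u_1u_2}$. Apply Lemma 1 to $F-u_ru_1$ with $v_1=u_1$. Split each pocket along the spokes that end on its base. The resulting pockets are chordless and their bases avoid $u_1$, so each has at most one marked edge.

Enlarge each pocket by the discs $S_f$ behind its base. Lay it out afresh by Lemma 2(b), renamed as above, and give its spokes color 1. Lay out the core by Lemma 2(a), so that $u_1$ comes first and $w_0,\dots,w_h$ are in order and 1-free. Give $u_1w_h$ color 2.

Around the circle, place $u_1$, the rest of the core, the rest of $S_{u_1u_2}$, the pockets in boundary order, and $S_{u_ru_1}$. Give $u_ru_1$ color 1. Give $u_1u_2$ the color into which 2 was renamed for $S_{u_1u_2}$.

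The spokes are nested and have 1-free ends in their intervals. The only other edges that pass from one interval to another are those of $S_{u_1u_2}$ at $u_1$. They cross the spokes, but do not have color 1. The edge $u_ru_1$ spans the interval of $S_{u_ru_1}$ and crosses nothing. So we have a layout.

The core separates no marker from its anchor, since $u_1$ is clean in $S_{u_1u_2}$. Color 1 is never reserved, and every edge of another color cuts off an arc in which no vertex reserves that color. ∎

### 4.2 Saturated Discs

Let $G$ triangulate an orientable surface of positive genus, and let $D$ be a disc in $G$. An *outer edge* is an edge outside $D$ with both ends on $\partial D$. Contracting $D$ turns the outer edges into the loops of an embedded one-vertex graph $M$.

Call $D$ *saturated* if no loop of $M$ is contractible, and the face outside $D$ at each edge of $\partial D$ has its third vertex on $\partial D$. Such a face then has two outer edges and becomes a digon of $M$. Every digon arises in this way, since $G$ is simple.

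The other faces of $M$ are called *cells*. In $G$ they are bounded by outer edges only, and they contain all vertices outside $D$. A *band* is a homotopy class of loops of $M$. A coloring of the bands is *proper* if loops of the same color have even intersection number.

Let $b,a,c$ be consecutive on the boundary of a cell, with $ab$ and $ac$ of different colors. Suppose that the other face at $ac$ is a triangle $aa^+c$, where $aa^+$ is an edge of $\partial D$. We call the position next to $a$ on $aa^+$ a *gate* of the cell.

**Lemma 7.** *Color the bands properly and choose a gate in each cell. At each gate, insert any number of new vertices into the cyclic order of $\partial D$. Join any of them to $b$ in the color of $ab$, and to $c$ in the color of $ac$. Then no two outer or new edges of the same color cross in this order.*

*Proof.* The new edges of one color at one gate form a star, so we may assume that each gate has a single new vertex $*$. Draw $*c$ inside the triangle $aa^+c$. Draw $*b$ across $ac$ and then through the cell. These curves are homotopic to $ac$ and $ab$, respectively, and curves of the same color are internally disjoint.

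If the ends of two curves of the same color alternated along $\partial D$, we could close them up through $D$ so that they cross exactly once. This contradicts properness. ∎

Our plan is now as follows. We lay out $D$ by Lemma 6, so that both ends of every outer edge reserve its color. A triangular cell $(a,b,c)$ with a marker at its gate is *filled* by replacing that marker with the triangle cluster of the cell. The owner is $a$, and $\alpha,\beta$ are the colors of $ab,ac$.

The edges within the cluster and its owner cause no conflict, by Lemma 3. The outer edges and the edges from clusters to $b$ and $c$ cause no conflict with each other, by Lemma 7. They cause none with the edges of $D$, because of the reservations.

### 4.3 Toroidal Graphs

*Proof of Theorem 2.* Let $D$ be a maximal disc in a triangulation of the torus. It is saturated, since otherwise we could add a face, or the region cut off by a contractible loop.

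A one-vertex graph on the torus without contractible loops has at most three bands. If it had just one band, its cell would be an annulus bounded by two loops of $G$, which is impossible. So we have either three bands and two triangular cells, or two bands and one quadrilateral cell. Every cell has an edge in each band. Some band has at least two loops, because $M$ has a digon. Hence, if we give each band its own color, every cell has a gate.

*Three bands.* Color them 3, 4, 5, and let $\Phi,\Phi'$ be the cells. Around $\partial D$ the bands appear in the order $3,4,5,3,4,5$, up to reversal. The six corners between them belong alternately to $\Phi$ and $\Phi'$.

We first absorb $\Phi'=(a',b',c')$, whose gate is at $a'$, into $D$. Delete $b'$ and $c'$ from the disc bounded by $\Phi'$. In the remaining plane graph, $a'$ and all neighbors of $b'$ and $c'$ lie on the outer face. Redraw this graph next to $D$, attached at $a'$. By adding edges and vertices we obtain a disc $D^+$ whose boundary is $\partial D$ with these neighbors inserted at the gate.

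Anchor three markers at the vertices of $\Phi$, all on the same side of their anchors, and such that one is at the gate of $\Phi$. Between two consecutive corners of $\Phi$ lie two bands. Assign their colors to the corresponding arc. The three arcs receive three different pairs, so Lemma 6 applies to $D^+$ with $q=5$.

Both ends of every outer edge reserve its color. The inserted boundary vertices reserve the colors of $a'b'$ and $a'c'$, so their edges to $b'$ and $c'$ can be added by Lemma 7. Finally, fill $\Phi$.

*Two bands.* Color them 3 and 4. Let the cell be $(a,b,d,c)$, with its gate at $a$. Corners that are consecutive around $\partial D$ are the ends of an edge of the cell, so these four vertices are distinct.

Anchor markers at $a$, $b$ and $d$, all on the side of the gate. Assign $\{3,4\}$ to the arc containing $c$. Each of the other two arcs contains one band, and we assign to it the color of that band together with 5. Apply Lemma 6 with $q=5$.

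The cell has no chord. Adding an edge $bc$ around $d$ therefore turns it into a disc with boundary $(a,b,c)$. Fill it using the colors $1,\dots,4$. Then remove $d$ from the cluster and give color 5 to the edges between $d$ and the cluster. These edges form a star. No outer edge has color 5, and both the marker at the gate and $d$ reserve it. So there is no conflict. ∎

### 4.4 Locally Planar Graphs

We use a theorem of Robertson and Seymour [11]; see also [8, Section 5.9]. For every graph $H$ embedded in a closed surface other than the sphere, every graph embedded in that surface with sufficiently large face-width contains $H$ as a surface minor. If $H$ has maximum degree 3, this yields a subdivision of $H$ that is embedded in the same way up to homeomorphism. For triangulations, face-width equals edge-width.

*Proof of Theorem 3.* We proceed in three steps.

*A pattern.* We construct a one-vertex triangulation $M_g$ of the surface, properly colored with $2,3,4$, in which no face is monochromatic. For $g=1$, take three loops of different colors.

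For $g>1$, double a loop of color 2 in each of $M_{g-1}$ and $M_1$. Inside each new digon, cut out a disc bounded by a new loop. Glue the two surfaces along these loops, and give the resulting loop color 3. This loop is separating, so the coloring is proper. Both new faces have the colors $2,2,3$.

*A saturated disc.* A *frame* is a disc $D$ in $G$ together with vertex-disjoint paths, called *bridges*, that run outside $D$ and have their ends on $\partial D$. We require two properties.

1. Contracting $D$ turns the bridges into $M_g$ with each loop replaced by four parallel loops. Each loop of $M_g$ thus gives two *groups* of four consecutive bridge ends.
2. Any two groups are joined by four disjoint paths in $D$.

Some embedded graph of maximum degree 3 has such a structure: place a cylindrical grid inside the disc and split its vertices of degree 4. So $G$ has a frame if its edge-width is large enough. Choose a frame with $D$ maximal and, subject to this, with bridges of minimum total length.

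The bridge ends cut $\partial D$ into *segments*. Each face of the frame outside $D$ is bounded by a cycle formed by two or three segments and equally many bridges. Let $xy$ be an edge of a segment $\sigma$, and let $xyz$ be the face of $G$ outside $D$ at $xy$.

By maximality, $z$ is neither inside a face of the frame nor on $\sigma$. Nor is $z$ an inner vertex of a bridge that ends on $\sigma$. Otherwise we could enlarge $D$ up to $z$, shorten that bridge, and extend the paths in (2) along it. Maximality also shows that no outer edge inside a face of the frame joins a segment of that face to itself.

Every bridge lies on a face with just two segments, say $x_0,x_1,\dots$ and $y_0,y_1,\dots$, where the bridge joins $x_0$ to $y_0$. By the previous paragraph there are faces $x_0x_1y_j$ and $y_0y_1x_i$ of $G$. The edges $x_0y_j$ and $y_0x_i$ do not cross, so $i=0$ or $j=0$. By minimality the bridge is the edge $x_0y_0$.

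All bridges are therefore single edges, and so $z$ always lies on $\partial D$. Every other outer edge joins two segments of a face of the frame, and hence is parallel to a bridge. Thus $D$ is saturated, and $M$ is $M_g$ with each loop replaced by a band of at least four loops. We color the bands as in $M_g$.

*The layout.* Each cell has an edge whose color differs from those of its other two edges. The other face of $M$ at this edge is a digon, so the cell has a gate at one of the ends of this edge.

Anchor a marker at every corner of a cell where the color changes, and put it at the gate if that corner carries one. There are at least four markers. The boundary path between two consecutive anchors contains a whole group, so the anchors are distinct, and so are the marked edges. Assign to each arc the common color of its bands.

Suppose that a path violates (∗). Then each of its sides contains a whole group, so at most three vertices separate two groups in $D$. This contradicts (2). Hence Lemma 6 applies with $q=4$, and filling all cells completes the layout. ∎

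### 4.5 Remaining Cases

Theorem 2 leaves two possible values for the torus, and Theorem 3 shows that a toroidal graph requiring five pages would have bounded edge-width.

**Question 1.** *Does every toroidal graph have a book embedding with four pages?*

Our treatment of the projective plane relies on the short pockets along a globally shortest cycle. We do not know how to combine it with Lemma 6 when there are several crosscaps.

**Question 2.** *Does Theorem 3 hold for the Klein bottle, and for all other non-orientable surfaces?*

## References

1. M. A. Bekos, M. Kaufmann, F. Klute, S. Pupyrev, C. Raftopoulou, T. Ueckerdt. Four pages are indeed necessary for planar graphs. *J. Comput. Geom.* 11 (2020).
2. F. Bernhart, P. C. Kainen. The book thickness of a graph. *J. Combin. Theory Ser. B* 27 (1979).
3. J. F. Buss, P. W. Shor. On the pagenumber of planar graphs. *Proc. STOC* (1984).
4. T. Endo. The pagenumber of toroidal graphs is at most seven. *Discrete Math.* 175 (1997).
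5. L. S. Heath. Embedding planar graphs in seven pages. *Proc. FOCS* (1984).
6. L. S. Heath, S. Istrail. The pagenumber of genus $g$ graphs is $O(g)$. *J. ACM* 39 (1992).
7. S. M. Malitz. Genus $g$ graphs have pagenumber $O(\sqrt g)$. *J. Algorithms* 17 (1994).
8. B. Mohar, C. Thomassen. *Graphs on Surfaces*. Johns Hopkins University Press (2001).
9. A. Nakamoto, T. Nozawa. Book embedding of locally planar graphs on orientable surfaces. *Discrete Math.* 339 (2016).
10. K. Ozeki, A. Nakamoto, T. Nozawa. Book embedding of graphs on the projective plane. *SIAM J. Discrete Math.* 33 (2019).
11. N. Robertson, P. D. Seymour. Graph minors. VII. Disjoint paths on a surface. *J. Combin. Theory Ser. B* 45 (1988).
12. M. Yannakakis. Embedding planar graphs in four pages. *J. Comput. System Sci.* 38 (1989).
13. M. Yannakakis. Planar graphs that need four pages. *J. Combin. Theory Ser. B* 145 (2020).
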